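\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}
\numberwithin{equation}{section}

\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\Nu}{{\cal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\crl}[1]{\left\{#1\right\}}
\newcommand{\E}[1]{{\rm E}\left[#1\right]}
\newcommand{\N}[1]{\|#1\|_{\infty}}

\title{Time-Consistent Monetary Risk Measures\\ Admit a Reference Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that a time-consistent process of monetary risk measures that is continuous under bounded pointwise convergence has the same null sets as a probability measure. Convexity is not assumed. In discrete time with infinite horizon, the only condition is that the information available at each finite date is dominated, which is automatic for signals with countably many values. In continuous time no domination is needed if the process is relevant and has continuous paths. Without time-consistency the statement contains Maharam's control measure problem and is false by a theorem of Talagrand. We then characterize the one-step generators of continuous time-consistent processes on an infinite horizon. In the long run, every such process lies between two entropic risk measures, and the positively homogeneous ones merge with a conditional expectation.
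\end{abstract}

\section{Introduction}

Coherent, convex and monetary risk measures go back to Artzner et al.\ (1999) and F\"ollmer and Schied (2002). Cheridito et al.\ (2006) developed their dynamic theory in discrete time, for finite and infinite horizons. They described time-consistency through acceptance sets in general, and through countably additive dual representations in the convex case. F\"ollmer and Penner (2006) study the long-run behavior of convex risk measures, and Cheridito and Kupper (2011) the composition of one-step generators. Kupper and Schachermayer (2009) and Beiglb\"ock et al.\ (2026) treat law invariance. Coquet et al.\ (2002) and Zheng (2024) represent non-convex time-consistent functionals on a Brownian filtration by backward equations. All these works start from a probability measure that fixes the null sets. Under model uncertainty this measure is itself in question, and one wants to know when it follows from the axioms on the risk measure.

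For convex risk measures, duality gives the answer. Continuity under bounded pointwise convergence makes the level sets of the penalty function weakly compact sets of countably additive measures, and such sets are dominated; see Chateauneuf et al.\ (2005) and Maccheroni et al.\ (2006). Convex risk measures with weaker continuity properties and without a given probability are studied in Bion-Nadal and Kervarec (2012) and Denk et al.\ (2018). Duality is not available for non-convex risk measures, such as nested quantiles (see Shapiro and Li, 2026), mixtures of best and worst cases, or $g$-expectations with non-convex drivers. The obstacle is serious. The Choquet integral with respect to a continuous submeasure is a continuous monetary functional. So the question contains the control measure problem of Maharam (1947), which Talagrand (2008) answered in the negative.

In this paper we prove that the answer is positive for time-consistent risk measures. In discrete time, a reference probability on the terminal $\sigma$-algebra exists as soon as there is one for each finite date (Theorem \ref{main}). For signals with countably many values, this produces a probability measure on path space from monotonicity, translation invariance, continuity and time-consistency alone. In continuous time, relevance and continuity of paths replace the assumption on finite dates (Theorem \ref{cont}). With the probability in hand, we characterize the one-step generators that define a continuous process on an infinite horizon (Theorem \ref{gen}) and obtain a merging theorem (Corollary \ref{merge}). We consider functionals of a final value throughout.

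The proof combines the theorem of Todorcevic (2004) on the existence of submeasures and the combinatorial argument of Kalton and Roberts (1983) with a new trading argument. If there is no reference probability, there are arbitrarily many disjoint events of substantial price. Their prices cannot be additive at all stakes. One trader can then buy a union of such events while two others sell its halves, in such a way that a joint score increases surely. After enough rounds one of the three is rich. But each starts with almost nothing, and time-consistency allows this to happen only on a small event.

The paper is organized as follows. Section 2 fixes the notation. Section 3 contains the facts on submeasures that we need and a zero-one law. In Section 4 we prove the trading result and the two existence theorems. Section 5 deals with generators and long-run behavior. Section 6 contains examples, among them counterexamples that show the role of the assumptions.

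\section{The setup and notation}

Let $(\Omega,\F)$ be a measurable space and $\Nu\subset\F$ a $\sigma$-ideal with $\Omega\notin\Nu$. The members of $\Nu$ are called null sets. The choice $\Nu=\crl{\emptyset}$ is allowed and is a main case of interest. Relations between functions or events are understood quasi surely (q.s.), that is, outside a null set. For a $\sigma$-algebra $\G\subset\F$, $L^\infty(\G)$ is the space of bounded $\G$-measurable functions modulo q.s.\ equality, with the q.s.\ supremum norm $\N{.}$.

We call $\G$ {\em dominated} if there is a probability measure on $\G$ whose sets of measure zero are exactly the members of $\Nu\cap\G$. Every $\sigma$-algebra generated by a countable partition is dominated.

\begin{definition}\label{def}
A monetary utility functional given $\G$ is a mapping $\phi:L^\infty(\F)\to L^\infty(\G)$ such that\\[1mm]
{\rm (0)} $\phi(1_AX)=1_A\phi(X)$ for all $A\in\G$,\\[1mm]
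{\rm (1)} $\phi(X)\le\phi(Y)$ if $X\le Y$,\\[1mm]
{\rm (2)} $\phi(X+m)=\phi(X)+m$ for all $m\in L^\infty(\G)$.\\[1mm]
It is continuous if $\phi(X_n)\to\phi(X)$ q.s.\ for every bounded sequence with $X_n\to X$ q.s.
\end{definition}
The corresponding risk measure is $-\phi$. We write $\bar\phi(X):=-\phi(-X)$. This is again a monetary utility functional, and it is continuous if $\phi$ is.

\begin{definition}
Let $(\F_t)$ be a filtration. A time-consistent process is a family $(\phi_t)$ of monetary utility functionals given $\F_t$ such that $\phi_s\circ\phi_t=\phi_s$ for $s\le t$. It is continuous if every $\phi_t$ is. An event $N$ is $\phi$-null if $\phi_t(X)=\phi_t(Y)$ for all $t$ and all $X,Y$ that agree outside $N$. A reference probability is a probability measure on $\F$ whose sets of measure zero are exactly the $\phi$-null sets.
\end{definition}
If $(\phi_t)$ is time-consistent, then so is $(\bar\phi_t)$, with the same null sets. Let $s\le t_1\le\dots\le t_{m+1}$, $D_n\in L^\infty(\F_{t_{n+1}})$ and $c_n\in\mathbb R$. Backward induction gives
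\begin{equation}\label{sum}
\phi_{t_n}(D_n)\le c_n\ \mbox{ for all } n\le m\quad\Rightarrow\quad
\phi_s\Big(\sum_{n\le m}D_n\Big)\le\sum_{n\le m}c_n\,,
\end{equation}
and the same holds with equalities on both sides.

\section{Submeasures and null sets}

\subsection{Maharam submeasures}

\begin{definition}
A Maharam submeasure is an increasing subadditive function $\nu:\F\to[0,\infty)$ that vanishes exactly on $\Nu$ and satisfies $\nu(A_n)\to0$ whenever $(A_n)$ decreases to a null set.
\end{definition}
Subadditivity yields $\nu(A_n)\to\nu(A)$ whenever $1_{A_n}\to1_A$ q.s. In particular, $\nu(\limsup A_n)\ge\inf_n\nu(A_n)$, and every q.s.\ disjoint family of non-null events is countable. Since the events $\crl{\sum_{n\le m}1_{A_n}\ge N}$ increase in $m$ to a superset of $\limsup A_n$, we also have, for all $c\ge 0$ and $N\in\mathbb N$,
\begin{equation}\label{often}
\inf_n\nu(A_n)>c\quad\Rightarrow\quad\nu\Big(\sum_{n\le m}1_{A_n}\ge N\Big)>c\ \mbox{ for all large } m\,.
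\end{equation}

\begin{lemma}\label{tod}
Let $c:\F\to[0,\infty)$ be increasing, vanish exactly on $\Nu$, and satisfy $c(A_n)\to c(A)$ whenever $1_{A_n}\to1_A$ q.s. Then there exists a Maharam submeasure.
\end{lemma}
\begin{proof}
Todorcevic (2004) proved that a complete Boolean algebra carries a strictly positive continuous submeasure if it has the following two properties.\\[1mm]
(a) Its non-zero elements can be covered by countably many sets, none of which contains an infinite disjoint family.\\[1mm]
(b) It is weakly distributive: given countably many partitions of unity, every non-zero element lies above a non-zero element that meets only finitely many members of each partition.\\[1mm]
Consider the $\sigma$-complete algebra $\F/\Nu$. The function $c$ tends to $0$ along disjoint sequences, so the sets $\crl{A\mid c(A)\ge1/n}$ give (a). Hence disjoint families are countable, and $\F/\Nu$ is complete. For (b), let $A$ be non-null. Choose successively finite unions $U_j$ of members of the $j$-th partition such that $c(A\cap U_1\cap\dots\cap U_j)>c(A)/2$. Then $c(A\cap\bigcap_jU_j)\ge c(A)/2>0$.
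\end{proof}

In the next two lemmas, $\nu$ is a Maharam submeasure.

\begin{lemma}\label{overlap}
Let $\G$ be dominated, $\eps>0$ and $k\in\mathbb N$. Then there exists a $K\in\mathbb N$ such that $\nu(\sum_{i\le K}1_{B_i}\ge k)\ge4\eps$ for all $B_1,\dots,B_K\in\G$ with $\nu(B_i)\ge5\eps$.
\end{lemma}
\begin{proof}
Let $Q$ be a probability measure on $\G$ with null sets $\Nu\cap\G$. By the Borel--Cantelli lemma, there is a $\beta>0$ such that $Q[B]\ge\beta$ for all $B\in\G$ with $\nu(B)\ge\eps$. Take $K>k/\beta$ and set $A=\crl{\sum_i1_{B_i}\ge k}$. If $\nu(A)<4\eps$, then $\nu(B_i\setminus A)\ge\eps$ for all $i$. So $K\beta\le\sum_iQ[B_i\setminus A]\le k$, a contradiction.
\end{proof}

Call a finite measure $\mu$ on $\G$ {\em admissible} if it vanishes on $\Nu\cap\G$. A {\em carrier} of $\mu$ is a non-null $S\in\G$ all of whose non-null subsets in $\G$ have positive measure. Every $H\in\G$ with $\mu[H]>0$ contains a carrier, obtained by removing a maximal disjoint family of non-null subsets of measure zero. We say that $\G$ is {\em nowhere dominated on} a non-null $H\in\G$ if $\mu[H]=0$ for all admissible $\mu$.

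The second part of the next lemma is a local form of the theorem of Kalton and Roberts (1983). We reproduce their argument because we need a constant that does not depend on $\G$.

\begin{lemma}\label{KR}
{\bf 1.} If $\G$ is not dominated, it is nowhere dominated on some non-null $H\in\G$.\\
{\bf 2.} If $\G$ is nowhere dominated on $H$, then for every $K\in\mathbb N$, $H$ contains $K$ disjoint events $E\in\G$ with $\nu(E)\ge\nu(H)/6$.
\end{lemma}
\begin{proof}
1. Take a maximal disjoint family of carriers of admissible measures. It is countable. If it covered $\Omega$ q.s., a mixture of these measures would show that $\G$ is dominated. So the complement $H$ of its union is non-null, and by maximality $\G$ is nowhere dominated on $H$.

2. Assume that the claim fails for some $K$. Set $\lambda=1/(25K^2)$ and
$$
{\cal A}=\crl{A\in\G\mid A\subset H,\ \nu(A)\ge\nu(H)/2}.
$$
We first show that for every list $A_1,\dots,A_m$ in ${\cal A}$, some point lies in at least $\lambda m$ of the sets. Suppose not. By repeating the list we may assume $m=Kp$ with $p\in\mathbb N$. Give each index $i\le m$ three independent uniformly distributed labels from $\crl{1,\dots,p}$. The probability that for some $1\le l\le\lambda m$, some $l$ indices receive at most $l$ different labels is bounded by
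$$
\sum_{1\le l\le\lambda m}\binom ml\binom pl\Big(\frac lp\Big)^{3l}\le\sum_{l\ge1}(e^2K^2\lambda)^l<1\,.
$$
Fix a labelling for which this does not happen. For each atom of the algebra generated by the $A_i$, Hall's marriage theorem selects distinct labels for the indices $i$ such that $A_i$ contains the atom. This splits each $A_i$ into at most three pieces, and pieces with the same label are disjoint. Each $A_i$ has a piece of submeasure at least $\nu(H)/6$, and $m/p=K$ of these pieces share a label. This contradicts the choice of $K$.

By the theorem of Kelley (1959) on intersection numbers, the property just proved implies that there is a finitely additive probability $\mu_0$ on $\G$ with $\mu_0\ge\lambda$ on ${\cal A}$. Set
$$
\mu[A]:=\inf\Big\{\sum_n\mu_0[B_n]\ \Big|\ B_n\in\G,\ A\subset\bigcup_nB_n\mbox{ q.s.}\Big\},\quad A\in\G\,.
$$
This function is finitely additive and countably subadditive, and it vanishes on null sets. So it is an admissible measure. If the $B_n$ cover $H$ q.s., then $H\cap(B_1\cup\dots\cup B_n)\in{\cal A}$ for large $n$. Hence $\mu[H]\ge\lambda$, a contradiction.
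\end{proof}

\subsection{Null sets of a time-consistent process}\label{secnull}

In this subsection, $(\F_t)_{t\in\mathbb N}$ is a filtration that generates $\F$, every $\F_t$ is dominated by a probability measure $P_t$, and $(\phi_t)_{t\in\mathbb N}$ is a continuous time-consistent process.

By continuity, the $\phi$-null sets form a $\sigma$-ideal, which contains $\Nu$. It has the same trace on $\F_t$ as $\Nu$, because $\phi_t(1_N)=1_N$ for $N\in\F_t$. Therefore all assumptions remain valid if $\Nu$ is replaced by this ideal. We make this replacement, so that {\em the null sets are the $\phi$-null sets}.

The following is a version of L\'evy's zero-one law. For sublinear expectations, related results appear in Shafer et al.\ (2012).

\begin{proposition}\label{levy}
$\phi_t(X)\to X$ q.s.\ as $t\to\infty$, for all $X\in L^\infty(\F)$.
\end{proposition}
\begin{proof}
Fix $c\in\mathbb R$. Set $\tau_j=\inf\crl{s\ge j\mid\phi_s(X)>c}$. The events $\crl{\tau_j<\infty}$ decrease to the event $A$ that $\phi_s(X)>c$ for infinitely many $s$. Let $t\le j\le n$, $W\in L^\infty(\F_j)$, $E\in\F_j$ and
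$$
V=1_E\sum_{s=j}^n1_{\crl{\tau_j=s}}(X-\phi_s(X))\,.
$$
Backward induction from $n$ to $j$, using (0), (2) and time-consistency, gives $\phi_j(V)=0$. Hence
$$
\phi_t(W)=\phi_t(W+V)\le\phi_t\big(W+1_{E\cap\crl{\tau_j\le n}}(X-c)\big)\,.
$$
Letting first $n\to\infty$ and then $j\to\infty$, we obtain
\begin{equation}\label{mc}
\phi_t(W)\le\phi_t\big(W+1_{E\cap A}(X-c)\big)
\end{equation}
for all $t$ and all $W$ and $E$ that are measurable at some finite date. By continuity and the monotone class theorem, \eqref{mc} holds for all $W\in L^\infty(\F)$ and $E\in\F$.

Take $E=\crl{X\le c-\delta}$ with $\delta>0$, and set $N=E\cap A$. Then \eqref{mc} and monotonicity give $\phi_t(W-\delta1_N)=\phi_t(W)$ for all $W$ and $t$. By iteration the same holds for all integer multiples of $\delta$, and by monotonicity $N$ is $\phi$-null. Thus $X\ge c$ on $A$. Letting $c$ run through the rationals yields $\limsup_t\phi_t(X)\le X$. The other inequality follows by applying this to $\bar\phi$ and $-X$.
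\end{proof}

By Proposition \ref{levy}, the function $c(A)=\sum_t2^{-t}{\rm E}_{P_t}[\phi_t(1_A)]$ satisfies the assumptions of Lemma \ref{tod}. We fix a Maharam submeasure $\nu$.

\begin{lemma}\label{small}
For all $s,\eps>0$ there exist $\delta>0$ and $t_0\in\mathbb N$ such that
\begin{equation}\label{U}
\nu\big(E\cap\crl{\phi_t(s1_E)\le\delta}\big)\le\eps\quad\mbox{for all } t\ge t_0\mbox{ and } E\in\F\,.
\end{equation}
The same is true for $\bar\phi$.
\end{lemma}
\begin{proof}
The event $E'$ in \eqref{U} satisfies $\phi_t(s1_{E'})\le\delta$ by (0), and therefore $\phi_{u}(s1_{E'})\le\delta$ for all $u\le t$. So if the lemma fails, then for every $t$ and $\delta$ there is an $E$ with $\nu(E)>\eps$ and $\phi_t(s1_E)\le\delta$. Set $t_1=0$. Given $t_n$, choose such an $E$ for $t=t_n$ and $\delta=2^{-n}$. By Proposition \ref{levy}, there is a $t_{n+1}>t_n$ such that $C_n:=\crl{\phi_{t_{n+1}}(s1_E)>s/2}$ satisfies $\nu(C_n)>\eps$. Moreover,
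$$
\phi_{t_n}\Big(\frac s2\,1_{C_n}\Big)\le\phi_{t_n}\big(\phi_{t_{n+1}}(s1_E)\big)\le2^{-n}.
$$
Set $C=\limsup C_n$. By \eqref{sum} and continuity, $\phi_t(\frac s21_C)\le\sum_{n\ge j}2^{-n}$ whenever $t\le t_j$. So $\phi_t(\frac s21_C)=0$ for all $t$, and $C$ is null by Proposition \ref{levy}. This contradicts $\nu(C)\ge\eps$.
\end{proof}

\section{Existence of a reference probability}

\subsection{Three traders}

The following proposition is the core of the paper. It concerns finitely many dates and uses neither continuity nor a submeasure.

\begin{proposition}\label{trade}
For every $\eta\in(0,1)$ there exists a $b>0$, such that for every $\eta'\in(0,b)$ there exists an $r>0$, such that for every $\delta>0$ there exist $k,N\in\mathbb N$ with the following property.

Let $(\phi_n)_{n=1}^{m+1}$ be a time-consistent process for a filtration $(\G_n)_{n=1}^{m+1}$. For $n\le m$, let ${\cal E}_n$ be a finite family of disjoint events in $\G_{n+1}$, and let $A_n\in\G_n$ be the event that $\phi_n(r1_E)>\delta$ for at least $k$ members $E$ of ${\cal E}_n$. Then there exist $H_1,H_2,H_3\in\G_{m+1}$ with
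$$
\Big\{\sum_{n\le m}1_{A_n}\ge N\Big\}\subset H_1\cup H_2\cup H_3\,,
$$
$$
\phi_1(b1_{H_1})\le\eta'\,,\quad\bar\phi_1(1_{H_2})\le\eta\,,\quad\bar\phi_1(1_{H_3})\le\eta\,.
$$
\end{proposition}
\begin{proof}
{\it Step 1: The constants.} Set $w=\eta^2/e$, $C=3/w$ and $b=1/(2C)$. Given $\eta'$, define
$$
u(x)=Cx+\frac{\log x}{2\log(b/\eta')}\,,\qquad V(x,y,z)=u(x)+\log y+\log z\,,
$$
$$
V_1=V(\eta',\eta,\eta)\,,\qquad{\cal S}=\crl{(x,y,z)\in(0,b)\times(0,1)^2\mid V(x,y,z)\ge V_1}.
$$
Here $x$ is the wealth of the buyer, and $y,z$ are those of the two sellers. For $x\le b$ we have $u(x)\le u(\eta')+1$. Therefore, on ${\cal S}$,
$$
V-V_1\le L:=1-2\log\eta\,,\qquad y,z\ge w\,,\qquad x\ge x_*:=u^{-1}(V_1)>0\,.
$$
With $\Lambda:=u'(x_*)$, it follows that on ${\cal S}$,
\begin{equation}\label{rho}
\rho_0:=\tfrac89u'(x)y\in[2,\Lambda]\quad\mbox{and}\quad\rho_1:=\tfrac89u'(x)z\in[2,\Lambda]\,.
\end{equation}
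Set $r=\min(x_*,w/\Lambda)/20$. Given $\delta$, let $\delta_1=\delta/(\Lambda r)$ and define $\alpha>0$ by $\Lambda^\alpha=3/2$. Choose $j\ge1$ with $\delta_12^{j\alpha}>1$. Finally, set $k=2^j$ and $g=2^{-j}r\delta_1/20$, and take $N>L/g$.

\medskip
{\it Step 2: Choice of the bets.} We construct an adapted process $(x_n,y_n,z_n)$ starting at $(\eta',\eta,\eta)$. Between $n$ and $n+1$ it stays constant, except on the event $A_n\cap\crl{(x_n,y_n,z_n)\in{\cal S}}$, on which we now work. Write $(x,y,z)$ for $(x_n,y_n,z_n)$. All choices below are made among finitely many alternatives by inspecting $\G_n$-measurable quantities. By (0), we can therefore argue as if they were deterministic.

Select $k$ events $E\in{\cal E}_n$ with $\phi_n(r1_E)>\delta$ and place them at the leaves of a binary tree of depth $j$. A node $v$ that is not a leaf has children $v0$ and $v1$. Let $U_v$ be the union of the events at the leaves below $v$. Define $\G_n$-measurable stakes and prices by
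$$
s_{\rm root}=2^{-j}r\,,\quad s_{v0}=\rho_0s_v\,,\quad s_{v1}=\rho_1s_v\,,\quad p_v=\frac{\phi_n(s_v1_{U_v})}{s_v}\in[0,1]\,.
$$
By \eqref{rho}, $s_v\ge r$ at all leaves. We claim that there is a node $v$ with
\begin{equation}\label{node}
s_v<r\,,\qquad p_{v0}+p_{v1}\ge\delta_1\,,\qquad p_v\le\tfrac34(p_{v0}+p_{v1})\,.
\end{equation}
Suppose not. We show by induction from the leaves that
\begin{equation}\label{ind}
p_v\ge\delta_1(r/s_v)^\alpha\quad\mbox{whenever } s_v\le\Lambda r\,.
\end{equation}
If $r\le s_v\le\Lambda r$, monotonicity gives $p_v\ge\delta/(\Lambda r)=\delta_1$, which implies \eqref{ind}. If $s_v<r$, then $v$ is not a leaf, and the stakes of its children are at most $\Lambda s_v$. So
$$
p_{v0}+p_{v1}\ge2\delta_1\Big(\frac r{\Lambda s_v}\Big)^\alpha=\frac43\,\delta_1\Big(\frac r{s_v}\Big)^\alpha\ge\delta_1\,.
$$
Hence the last condition in \eqref{node} must fail, and \eqref{ind} follows. At the root, \eqref{ind} gives $p_{\rm root}\ge\delta_12^{j\alpha}>1$, which is impossible. This proves the claim.

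\medskip
{\it Step 3: One round.} Take the first node $v$, in a fixed order, that satisfies \eqref{node}, and set
\begin{eqnarray*}
x_{n+1}&=&x+s_v(1_{U_v}-p_v)\,,\\
y_{n+1}&=&y-s_{v0}(1_{U_{v0}}-p_{v0})\,,\\
z_{n+1}&=&z-s_{v1}(1_{U_{v1}}-p_{v1})\,.
\end{eqnarray*}
By (2) and the definition of the prices,
\begin{equation}\label{mart}
\phi_n(x_{n+1})=x_n\,,\quad\bar\phi_n(y_{n+1})=y_n\,,\quad\bar\phi_n(z_{n+1})=z_n\,.
\end{equation}
The choice of $r$ ensures $s_v\le x/20$, $s_{v0}\le y/20$ and $s_{v1}\le z/20$. In particular, all three wealths stay positive and bounded. For $f=u$ or $f=\log$ and $|h|\le\xi/20$, one has
$$
\tfrac{20}{21}f'(\xi)\le f'(\xi+h)\le\tfrac{20}{19}f'(\xi)\,.
$$
Set $\theta:=\frac89s_vu'(x)$. Then $\theta=s_{v0}/y=s_{v1}/z$ and $\theta\ge s_v\ge2^{-j}r$. Treating the payment of the price and the payoff of the bet as two successive moves, we get
\begin{eqnarray*}
u(x_{n+1})-u(x)&\ge&\tfrac98\theta\big(\tfrac{20}{21}1_{U_v}-\tfrac{20}{19}p_v\big)\,,\\
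\log y_{n+1}-\log y&\ge&\theta\big(\tfrac{20}{21}p_{v0}-\tfrac{20}{19}1_{U_{v0}}\big)\,,\\
\log z_{n+1}-\log z&\ge&\theta\big(\tfrac{20}{21}p_{v1}-\tfrac{20}{19}1_{U_{v1}}\big)\,.
\end{eqnarray*}
Now $1_{U_v}=1_{U_{v0}}+1_{U_{v1}}$, and
$$
\tfrac98\cdot\tfrac{20}{21}>\tfrac{20}{19}\,,\qquad\tfrac{20}{21}-\tfrac34\cdot\tfrac98\cdot\tfrac{20}{19}>\tfrac1{20}\,.
$$
So by \eqref{node}, $V$ increases by at least $\theta(p_{v0}+p_{v1})/20\ge g$, whatever the outcome.

\medskip
{\it Step 4: Conclusion.} Set
$$
H_1=\crl{x_{m+1}\ge b},\quad H_2=\crl{y_{m+1}\ge1},\quad H_3=\crl{z_{m+1}\ge1}.
$$
The identities \eqref{mart} also hold where no trade takes place. Hence $\phi_1(b1_{H_1})\le\phi_1(x_{m+1})=\eta'$, and likewise $\bar\phi_1(1_{H_2})\le\eta$ and $\bar\phi_1(1_{H_3})\le\eta$. The score $V$ never decreases, and the process is frozen once it has left ${\cal S}$. So outside $H_1\cup H_2\cup H_3$, it lies in ${\cal S}$ at all times up to $m+1$. There, $g\sum_{n\le m}1_{A_n}\le L<gN$.
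\end{proof}

\subsection{Discrete time}

\begin{theorem}\label{main}
Let $(\F_t)_{t\in\mathbb N}$ be a filtration of dominated $\sigma$-algebras that generates $\F$. Then every continuous time-consistent process $(\phi_t)_{t\in\mathbb N}$ has a reference probability $P$.

The functionals $\phi_t$ are well defined on $L^\infty(\Omega,\F,P)$ and continuous under bounded $P$-almost sure convergence, and $\phi_t(X)\to X$ $P$-almost surely for all bounded measurable $X$.
\end{theorem}
\begin{proof}
We use the conventions of Subsection \ref{secnull}. We have to show that $\F$ is dominated; the other assertions then follow from that subsection. Assume that $\F$ is not dominated. By Lemma \ref{KR}, there is an $\eps>0$ such that there exist arbitrarily large finite families of disjoint events with $\nu(E)>6\eps$.

We apply Lemma \ref{small} three times with this $\eps$, noting that its $\delta$ can always be decreased. Let $\eta\in(0,1)$ be the number it gives for $\bar\phi$ and $s=1$, and take $b$ from Proposition \ref{trade}. Let $\eta'\in(0,b)$ be the number it gives for $\phi$ and $s=b$, and take $r$ from Proposition \ref{trade}. Let $\delta$ be the number it gives for $\phi$ and $s=r$, and take $k$ and $N$ from Proposition \ref{trade}. Let $t_1$ be the largest of the three times $t_0$.

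Given $t_n$, take $K$ from Lemma \ref{overlap} for $\F_{t_n}$, and choose $K$ disjoint events with $\nu(E)>6\eps$. By Proposition \ref{levy}, the indicator of $\crl{\phi_t(1_E)>1/2}$ converges q.s.\ to $1_E$. Replacing the events by these approximations and removing overlaps, we obtain a $t_{n+1}>t_n$ and a family ${\cal E}_n$ of $K$ disjoint events in $\F_{t_{n+1}}$ with $\nu(E)>6\eps$. By \eqref{U},
$$
\nu\big(\phi_{t_n}(r1_E)>\delta\big)\ge\nu(E)-\eps>5\eps\quad\mbox{for all } E\in{\cal E}_n\,.
$$
Let $A_n$ be the event that at least $k$ of these $K$ events $\crl{\phi_{t_n}(r1_E)>\delta}$ occur. Lemma \ref{overlap} gives $\nu(A_n)\ge4\eps$.

By \eqref{often}, there is an $m$ with $\nu(\sum_{n\le m}1_{A_n}\ge N)>3\eps$. Proposition \ref{trade}, applied to $(\phi_{t_n})_{n=1}^{m+1}$, covers this event by $H_1$, $H_2$ and $H_3$. By the choice of $\eta$, $\eta'$ and $t_1$, each $H_i$ has submeasure at most $\eps$. This is a contradiction.
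\end{proof}

The case $\Nu=\crl{\emptyset}$ gives the following statement, whose assumptions involve no probability.

\begin{corollary}
Let $\Omega$ be a product of countably many non-empty finite or countable sets, with the filtration generated by the coordinates. Every time-consistent process on the bounded Borel functions that is continuous under bounded pointwise convergence has a reference probability.
\end{corollary}

\subsection{Continuous time}

\begin{theorem}\label{cont}
Let $(\F_t)_{t\in[0,1]}$ be a filtration such that $\F_1=\F$ and $\F_0$ consists of the null sets and their complements. Let $(\phi_t)_{t\in[0,1]}$ be a continuous time-consistent process with the following properties:\\[1mm]
{\rm (R)} $\phi_0(s1_A)>0$ for all $s>0$ and all non-null $A\in\F$.\\[1mm]
{\rm (C)} For all $X\in L^\infty(\F)$, $(\phi_t(X))_{t\in[0,1]}$ has a version with continuous paths.\\[1mm]
Then $\F$ is dominated, and $(\phi_t)$ has a reference probability.
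\end{theorem}
\begin{proof}
By (R), the $\phi$-null sets are the null sets, so it suffices to prove that $\F$ is dominated. Lemma \ref{tod} with $c(A)=\phi_0(1_A)$ provides a Maharam submeasure $\nu$. All stopping times below take values in $[0,1]$.

\medskip
{\it Step 1: Stopping times.} Define $\phi_\tau(X)$ by evaluating the continuous version at $\tau$. If $\tau$ has finitely many values, then $\phi_\tau$ is a monetary utility functional given $\F_\tau$, and backward induction shows $\phi_t(\phi_\tau(X))=\phi_{t\wedge\tau}(X)$. Both facts extend to arbitrary $\tau$ by approximation from above, using (C) and the continuity of $\phi_t$. Since both sides of the identity have continuous paths in $t$, we get $\phi_\sigma\circ\phi_\tau=\phi_\sigma$ for all stopping times $\sigma\le\tau$.

Each $\phi_\tau$ is continuous. It is enough to check this for a bounded monotone sequence $X_n\to X$. Set $Y=\lim_n\phi_\tau(X_n)$. For $W\in L^\infty(\F_\tau)$ we have $\phi_0(X_n-\phi_\tau(X_n)+W)=\phi_0(W)$. In the limit,
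$$
\phi_0(\phi_\tau(X)-Y+W)=\phi_0(X-Y+W)=\phi_0(W)\,.
$$
Take $W=0$ if the sequence increases and $W=Y-\phi_\tau(X)$ if it decreases. In both cases $\phi_0(|Y-\phi_\tau(X)|)=0$, and (R) gives $Y=\phi_\tau(X)$.

\medskip
{\it Step 2: The last dominated time.} Let ${\cal D}$ be the set of stopping times $\tau$ for which $\F_\tau$ is dominated. It contains $0$. It is closed under maxima, because on $\crl{\sigma\le\tau}$ and its complement, $\F_{\sigma\vee\tau}$ agrees with $\F_\tau$ and $\F_\sigma$, respectively.

Let $(\sigma_n)$ be a sequence in ${\cal D}$ that increases to $\sigma$. For $A\in\F_\sigma$, (C) gives $1_A=\lim_n\phi_{\sigma_n}(1_A)$. So the $\F_{\sigma_n}$ generate $\F_\sigma$. Theorem \ref{main}, applied to $(\phi_{\sigma_n})$ on $L^\infty(\F_\sigma)$, and (R) show that $\sigma\in{\cal D}$.

Disjoint families of non-null events are countable. Hence for each rational $q$, countably many of the events $\crl{\sigma>q}$, $\sigma\in{\cal D}$, cover each of the others q.s. The supremum $\tau$ of all the stopping times used here lies in ${\cal D}$, and $\tau\ge\sigma$ q.s.\ for all $\sigma\in{\cal D}$. If $\tau=1$ q.s., we are done. So assume that $H:=\crl{\tau<1}$ is non-null, and set $\tau_n=(\tau+1/n)\wedge1$.

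\medskip
{\it Step 3: $\F_{\tau_n}$ is nowhere dominated on $H$.} Otherwise, an admissible measure $\mu$ on $\F_{\tau_n}$ has a carrier $S\subset H$. Set $M_t=\phi_t(1_S)$ and $G=\crl{M_\tau>0}$. Then $G\subset H$ by (0), and $G$ is non-null by (R). The stopping time
$$
\sigma=\tau_n\wedge\inf\crl{t\ge\tau\mid M_t\le M_\tau/2}
$$
equals $\tau$ outside $G$. On $G$ we have $\sigma>\tau$ and $M_\sigma>0$. Let $Q$ be a probability measure on $\F_\tau$ with null sets $\Nu$, and consider the admissible measure
$$
A\mapsto\mu[A\cap G\cap S]+Q[A\setminus G]\,,\quad A\in\F_\sigma\,.
$$
If it vanishes at $A$, then $A\setminus G$ and $A\cap G\cap S$ are null. It follows that $1_{A\cap G}M_\sigma=\phi_\sigma(1_{A\cap G\cap S})=0$, so $A$ is null. Thus $\sigma\in{\cal D}$, contrary to the maximality of $\tau$.

\medskip
{\it Step 4: Small events just after $\tau$.} For all $s,\eps>0$ there exist $\delta>0$ and $n_0$ such that
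\begin{equation}\label{Ur}
\nu\big(E\cap\crl{\phi_\tau(s1_E)\le\delta}\big)\le\eps\quad\mbox{for all } E\in\F_{\tau_{n_0}}\,,
\end{equation}
and the same is true for $\bar\phi$. Suppose not, and set $n_1=1$. Given $n_j$, there is an $E\in\F_{\tau_{n_j}}$ with $\nu(E)>\eps$ and $\phi_\tau(s1_E)\le2^{-j-1}$. By (C), there is an $n_{j+1}>n_j$ such that
$$
C_j:=E\cap\big\{\phi_{\tau_{n_{j+1}}}(s1_E)\le2^{-j}\big\}\in\F_{\tau_{n_j}}
$$
satisfies $\nu(C_j)>\eps$. Also $\phi_{\tau_{n_{j+1}}}(s1_{C_j})\le2^{-j}$. Apply \eqref{sum} to finitely many of the times $\tau_{n_j}$, arranged in increasing order, and use the continuity of $\phi_\tau$. This gives $\phi_\tau(s1_C)=0$ for $C=\limsup C_j$. But $C$ belongs to every $\F_{\tau_n}$. Hence $s1_C=\lim_n\phi_{\tau_n}(s1_C)=0$, which contradicts $\nu(C)\ge\eps$. The argument for $\bar\phi$ is identical.

\medskip
{\it Step 5: Conclusion.} Set $\eps=\nu(H)/40$. Choose $\eta,b,\eta',r,\delta,k,N$ as in the proof of Theorem \ref{main}, with \eqref{Ur} in place of \eqref{U}. Let $n_1$ be the largest of the three numbers $n_0$, and take $K$ from Lemma \ref{overlap} for $\F_\tau$.

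Given $n_j$, Step 3 and Lemma \ref{KR} provide a family ${\cal E}_j$ of $K$ disjoint events in $\F_{\tau_{n_j}}$ with $\nu(E)>6\eps$. By \eqref{Ur} and Lemma \ref{overlap}, the event that $\phi_\tau(r1_E)>\delta$ for at least $k$ of them has submeasure at least $4\eps$. By (C), there is an $n_{j+1}>n_j$ such that the corresponding event $A_j$, with $\tau_{n_{j+1}}$ in place of $\tau$, satisfies $\nu(A_j)\ge7\eps/2$.

By \eqref{often}, $\nu(\sum_{j\le m}1_{A_j}\ge N)>3\eps$ for some $m$. Apply Proposition \ref{trade} to the times $\tau_{n_{m+1}}\le\dots\le\tau_{n_1}$. It covers this event by $H_1,H_2,H_3\in\F_{\tau_{n_1}}$, which by time-consistency satisfy
$$
\phi_\tau(b1_{H_1})\le\eta'\,,\quad\bar\phi_\tau(1_{H_2})\le\eta\,,\quad\bar\phi_\tau(1_{H_3})\le\eta\,.
$$
By \eqref{Ur}, each has submeasure at most $\eps$. This is a contradiction.
\end{proof}

\section{Generators and long-run behavior}

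We return to the filtration of Theorem \ref{main}. A {\em sequence of generators} consists of continuous monetary utility functionals $\psi_t:L^\infty(\F_{t+1})\to L^\infty(\F_t)$, $t\in\mathbb N$. A {\em $\psi$-martingale} is a uniformly bounded adapted process with $M_t=\psi_t(M_{t+1})$. We write $\psi_{t,T}=\psi_t\circ\dots\circ\psi_{T-1}$. On a finite horizon, these compositions form a time-consistent process. We ask when they extend to a continuous time-consistent process on $L^\infty(\F)$. By the monotone class theorem, there is at most one such extension.

Call a probability measure $P$ on $\F$ {\em compatible} if it vanishes on $\Nu$ and its sets of measure zero in each $\F_t$ are null. Every reference probability is compatible. For compatible $P$ and $\gamma,R\in\crl{1,2,\dots}$, set
$$
e^\gamma_t(X):=\frac1\gamma\log\E{e^{\gamma X}\mid\F_t},
$$
$$
d_t(\gamma,R):={\rm ess\,sup}\crl{\max(\psi_t(X),\bar\psi_t(X))-e^\gamma_t(X)\mid X\in L^\infty(\F_{t+1}),\ \N X\le R}.
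$$
Then $0\le d_t\le2R$, and $d_t$ decreases in $\gamma$. It measures by how much $\psi_t$ fails to lie between the entropic functionals $-e_t^\gamma(-X)$ and $e_t^\gamma(X)$. For $\eps>0$, set
$$
\pi_t:=P\Big[\sum_{s\ge t}d_s(\gamma,R)>\eps\ \Big|\ \F_t\Big]\,.
$$
The events in this formula decrease to $\crl{\sum_sd_s=\infty}$. So by Theorem 2 of Blackwell and Dubins (1962), which is the martingale convergence theorem with dominated convergent integrands, $\pi_t\to0$ almost surely on $\crl{\sum_sd_s<\infty}$.

\begin{lemma}\label{est}
Let $M$ be adapted with $|M|\le R$ and $M_s\le\psi_s(M_{s+1})$ for $t\le s<T$. Then
$$
M_t\le\eps+\frac1\gamma\log\Big(\E{e^{\gamma M_T}\mid\F_t}+e^{\gamma R}\pi_t\Big)\,.
$$
The same holds with $\bar\psi$ in place of $\psi$.
\end{lemma}
\begin{proof}
Since $M_s\le d_s+e_s^\gamma(M_{s+1})$, the process $\exp(\gamma M_s+\gamma\sum_{t\le u<s}d_u)$, $t\le s\le T$, is a submartingale. Stop it at $\theta=T\wedge\inf\{s\ge t\mid\sum_{u=t}^sd_u>\eps\}$. This gives $e^{\gamma M_t}\le e^{\gamma\eps}\E{e^{\gamma M_\theta}\mid\F_t}$, and $P[\theta<T\mid\F_t]\le\pi_t$.
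\end{proof}

Condition (i) below is a counterpart of the quadratic growth condition that Delbaen et al.\ (2011) found for concave utilities on a Brownian filtration.

\begin{theorem}\label{gen}
A sequence of generators extends to a continuous time-consistent process if and only if there is a compatible $P$ with the following properties:\\[1mm]
{\rm (i)} For every $R$, $P$-almost surely there exists a $\gamma$ with $\sum_td_t(\gamma,R)<\infty$.\\[1mm]
{\rm (ii)} Two $\psi$-martingales that converge $P$-almost surely to the same limit are equal.\\[1mm]
In this case, the compatible measures satisfying {\rm (i)} and {\rm (ii)} are exactly the reference probabilities, and $(\phi_t(X))$ is the unique $\psi$-martingale with limit $X$.
\end{theorem}
\begin{proof}
Let $(\phi_t)$ be a continuous extension and $P$ a reference probability, which exists by Theorem \ref{main}. If a $\psi$-martingale $M$ converges to $X$, then $M_t=\phi_t(M_T)\to\phi_t(X)$ as $T\to\infty$. This proves (ii).

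For (i), fix $R$ and define $c_t(\gamma)$ like $d_t(\gamma,R)$, but with $\psi_t$ in place of $\max(\psi_t,\bar\psi_t)$. By symmetry and monotonicity in $\gamma$, it is enough to show that
$$
G:=\Big\{\sum_tc_t(\gamma)=\infty\mbox{ for all }\gamma\Big\}
$$
has probability zero. Fix $t_0$, $\gamma$ and $\delta>0$. By (0), the competitors in the essential supremum can be pasted along countable $\F_t$-partitions. So there are $X_t\in L^\infty(\F_{t+1})$ with $\N{X_t}\le R$ and $\psi_t(X_t)-e_t^\gamma(X_t)\ge c_t/2$. Set
$$
S_n=\sum_{t_0\le t<n}(X_t-\psi_t(X_t))\,,\quad n\ge t_0\,.
$$
Then $\exp(\gamma S_n+\frac\gamma2\sum_{t_0\le t<n}c_t)$ is a positive supermartingale starting at $1$. Hence $S_n\to-\infty$ on $G$, and $H_\gamma:=\crl{\sup_nS_n\ge\delta}$ satisfies $P[H_\gamma]\le e^{-\gamma\delta}$. Let $\theta$ be the first exit time of $S$ from $(-1,\delta)$. By \eqref{sum}, $\phi_{t_0}(S_{\theta\wedge n})=0$. Moreover,
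$$
S_{\theta\wedge n}\le\delta+2R\,1_{H_\gamma}-1_{\crl{\theta\le n}\setminus H_\gamma}\,.
$$
Letting $n\to\infty$ gives $\phi_{t_0}(2R\,1_{H_\gamma}-1_{G\setminus H_\gamma})\ge-\delta$. As $\gamma\to\infty$, $1_{H_\gamma}\to0$ almost surely, so $\phi_{t_0}(-1_G)\ge-\delta$. Since $\delta$ and $t_0$ were arbitrary, Proposition \ref{levy} shows $P[G]=0$.

Conversely, let $P$ be compatible and satisfy (i) and (ii). We claim the following. If $T_n\to\infty$, $X_n\in L^\infty(\F_{T_n})$, $\N{X_n}\le R$ and $X_n\to X$ almost surely, then $\psi_{t,T_n}(X_n)$ converges almost surely for each $t$, and the limits form a $\psi$-martingale that converges to $X$.

Denote the upper and lower limits by $M_t^+$ and $M_t^-$. By monotonicity and continuity, $M^+_t\le\psi_t(M^+_{t+1})$ and $M^-_t\ge\psi_t(M^-_{t+1})$. Lemma \ref{est} yields
$$
M_t^+\le\eps+\frac1\gamma\log\Big(\E{e^{\gamma X}\mid\F_t}+e^{\gamma R}\pi_t\Big)
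$$
for all $\gamma$ and $\eps$. So (i) implies $\limsup_tM_t^+\le X$. Symmetrically, $\liminf_tM_t^-\ge X$. Thus $M^+$ and $M^-$ both converge to $X$. The increasing limits $\lim_T\psi_{t,T}(M_T^+)$ form a $\psi$-martingale above $M^+$. It converges to $X$, by what we have just shown, applied to the sequence $(M_T^+)$. In the same way there is a $\psi$-martingale below $M^-$ that converges to $X$. By (ii) the two coincide, which proves the claim.

Define $\phi_t(X):=\lim_n\psi_{t,n}(\E{X\mid\F_n})$. This is a monetary utility functional that extends $\psi_t$. By the claim, $(\phi_t(X))$ is a $\psi$-martingale with limit $X$, so $(\phi_t)$ is time-consistent. Now let $X^n\to X$ boundedly and almost surely. Choose $T_n\ge n$ such that $X_n:=\phi_{T_n}(X^n)$ satisfies $P[|X_n-X^n|>2^{-n}]\le2^{-n}$. Then $X_n\to X$ almost surely, and the claim and (ii) give $\phi_t(X^n)=\psi_{t,T_n}(X_n)\to\phi_t(X)$. So $(\phi_t)$ is continuous. Finally, sets of probability zero are $\phi$-null by construction, and the converse holds because $\phi_t(1_A)\to1_A$ almost surely.
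\end{proof}

The next result extends the merging theorem of Blackwell and Dubins (1962). For merging of convex risk measures with a given reference probability, see Bier and Engelage (2010).

\begin{corollary}\label{merge}
Let $(\phi_t)$ and $P$ be as in Theorem \ref{main}, and fix $R$. Then there are a finite random integer $\gamma$ and random variables $\eps_t\to0$ almost surely such that
$$
-e_t^\gamma(-X)-\eps_t\le\phi_t(X)\le e_t^\gamma(X)+\eps_t\quad\mbox{for all $t$ and all $X$ with }\N X\le R\,.
$$
If $\phi_t(\lambda X)=\lambda\phi_t(X)$ for all $t$, $X$ and $\lambda>0$, then
$$
{\rm ess\,sup}_{\N X\le1}\big|\phi_t(X)-\E{X\mid\F_t}\big|\to0\quad\mbox{almost surely.}
$$
\end{corollary}
\begin{proof}
For deterministic $\gamma$, apply Lemma \ref{est} to $M_s=\phi_s(X)$ and let $T\to\infty$. This gives
$$
\phi_t(X)\le e_t^\gamma(X)+\eps+e^{2\gamma R}\pi_t/\gamma\,,
$$
and the same bound for $\bar\phi$. Take the infimum over rational $\eps>0$, and evaluate at the smallest $\gamma$ with $\sum_td_t(\gamma,R)<\infty$. This proves the first statement. By Hoeffding's lemma, $e_t^\gamma(\lambda X)\le\lambda\E{X\mid\F_t}+\gamma\lambda^2/2$ for $\N X\le1$. So in the homogeneous case, the essential supremum is at most $\gamma\lambda/2+\eps_t/\lambda$ for each $\lambda\in(0,1]$. Let $t\to\infty$ and then $\lambda\to0$.
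\end{proof}

\section{Special cases and examples}

\subsection{Talagrand's submeasure}

Talagrand (2008, Theorems 1.1 and 1.2) provides a countably generated $\sigma$-algebra $\F$, a $\sigma$-ideal $\Nu$ and a Maharam submeasure $\nu$ with $\nu(\Omega)=1$, such that $\F$ is not dominated. The Choquet integral
$$
\phi_0(X)=\int_0^\infty\nu(X>x)\,dx+\int_{-\infty}^0(\nu(X>x)-1)\,dx
$$
is a monetary utility functional with $\phi_0(1_A)=\nu(A)$. It is continuous, because $\nu(X>x)=\nu(X\ge x)$ for all but countably many $x$.

If $\F_0$ is trivial and $\F_t=\F$ for $t\ge1$, then $\phi_0$ and the identity maps form a continuous time-consistent process without a reference probability. So the domination of the $\F_t$ cannot be dropped in Theorem \ref{main}. Revealing $\F$ at a single instant shows in the same way that (C) cannot be dropped in Theorem \ref{cont}.

Now let $(\F_t)$ be a filtration of finite $\sigma$-algebras that generates $\F$, with $\F_0$ trivial. On each non-null atom $C$ of $\F_t$, define $\phi_t$ as the Choquet integral for $\nu(\cdot\cap C)/\nu(C)$. These functionals satisfy all assumptions of Theorem \ref{main} except time-consistency, and they have no reference probability. In fact, by Theorem \ref{main}, $\phi_0$ has no continuous time-consistent updating along any such filtration.

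\subsection{One-sided continuity}

Cheridito et al.\ (2006) work with continuity for bounded decreasing sequences. This is not enough for Theorem \ref{main}. On $\Omega=\crl{0,1}^{\mathbb N}$ with $\Nu=\crl{\emptyset}$, let $\phi_t(X)$ be the infimum of $X$ over the paths that agree with the observed one up to time $t$. This process is coherent, time-consistent and continuous for bounded decreasing sequences. Its only null set is $\emptyset$, so it has no reference probability.

\subsection{Independent signals}

Let $\Omega=\prod_{t\ge1}S_t$ with non-empty finite sets $S_t$, and $\Nu=\crl{\emptyset}$. Assume that $\psi_t$ applies a fixed monetary utility functional $h_t:\mathbb R^{S_{t+1}}\to\mathbb R$ to the coordinate $t+1$. If a continuous extension exists, then there are strictly positive probability vectors $p_t$ on $S_{t+1}$ such that for every $R$ there is a $\gamma$ with
\begin{equation}\label{kak}
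\sum_t\ \sup_{\N x\le R}\Big\{\max(h_t(x),\bar h_t(x))-\frac1\gamma\log\sum_ip_t(i)e^{\gamma x_i}\Big\}<\infty\,.
\end{equation}
Indeed, by Theorem \ref{gen} one can take the transition probabilities of a reference probability along almost any path.

For concave $h_t$, this condition is also sufficient, and the product $P$ of the $p_t$ is then a reference probability. Only (ii) has to be checked, and we use the convexity argument of Briand and Hu (2008). Let $M$ and $M'$ be $\psi$-martingales with the same limit $X$, and set $Z=(M-\lambda M')/(1-\lambda)$ for $\lambda\in(0,1)$. Then $Z$ is bounded and converges to $X$, and concavity gives $Z_t\ge\psi_t(Z_{t+1})$. Apply Lemma \ref{est} to $-Z$ and $\bar\psi$ with $\eps=1$. The $d_t$ are deterministic, so $\pi_t=0$ for large $t$. Hence $Z_t\ge-1-\N X$ for large $t$, and then for all $t$ by backward induction. Letting $\lambda\to1$ gives $M\ge M'$, and by symmetry $M=M'$. For linear $h_t$, \eqref{kak} is thus a criterion for the equivalence of two product measures, the problem solved by Kakutani (1948).

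If $h_t=h$ does not depend on $t$ and is positively homogeneous, then by Corollary \ref{merge} a continuous extension can exist only if $h$ is a limit of linear functionals, hence linear. This applies to iterated quantiles, iterated average value-at-risk and iterated mixtures of the best and the worst case.

\bigskip\bigskip
\noindent
{\bf\Large References}

\medskip\noindent
Artzner, Ph., Delbaen, F., Eber, J.M., Heath, D. (1999). {\sl Coherent measures of risk.} Math. Finance {\bf 9}, 203--228.\\[2mm]
Beiglb\"ock, M., Pesenti, S.M., Sylvestre, M. (2026). {\sl Adapted law invariance and time-consistent dynamic risk measures.} arXiv:2607.04392.\\[2mm]
Bier, M., Engelage, D. (2010). {\sl Merging of opinions under uncertainty.} Working paper.\\[2mm]
Bion-Nadal, J., Kervarec, M. (2012). {\sl Risk measuring under model uncertainty.} Ann. Appl. Probab. {\bf 22}, 213--238.\\[2mm]
Blackwell, D., Dubins, L. (1962). {\sl Merging of opinions with increasing information.} Ann. Math. Statist. {\bf 33}, 882--886.\\[2mm]
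Briand, Ph., Hu, Y. (2008). {\sl Quadratic BSDEs with convex generators and unbounded terminal conditions.} Probab. Theory Related Fields {\bf 141}, 543--567.\\[2mm]
Chateauneuf, A., Maccheroni, F., Marinacci, M., Tallon, J.-M. (2005). {\sl Monotone continuous multiple priors.} Econom. Theory {\bf 26}, 973--982.\\[2mm]
Cheridito, P., Delbaen, F., Kupper, M. (2006). {\sl Dynamic monetary risk measures for bounded discrete-time processes.} Electron. J. Probab. {\bf 11}, 57--106. Preprint version of October 2004.\\[2mm]
Cheridito, P., Kupper, M. (2011). {\sl Composition of time-consistent dynamic monetary risk measures in discrete time.} Int. J. Theor. Appl. Finance {\bf 14}, 137--162.\\[2mm]
Coquet, F., Hu, Y., M\'emin, J., Peng, S. (2002). {\sl Filtration-consistent nonlinear expectations and related $g$-expectations.} Probab. Theory Related Fields {\bf 123}, 1--27.\\[2mm]
Delbaen, F., Hu, Y., Bao, X. (2011). {\sl Backward SDEs with superquadratic growth.} Probab. Theory Related Fields {\bf 150}, 145--192.\\[2mm]
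Denk, R., Kupper, M., Nendel, M. (2018). {\sl Kolmogorov-type and general extension results for nonlinear expectations.} Banach J. Math. Anal. {\bf 12}, 515--540.\\[2mm]
F\"ollmer, H., Penner, I. (2006). {\sl Convex risk measures and the dynamics of their penalty functions.} Statist. Decisions {\bf 24}, 61--96.\\[2mm]
F\"ollmer, H., Schied, A. (2002). Stochastic Finance, An Introduction in Discrete Time. de Gruyter Studies in Mathematics 27.\\[2mm]
Kakutani, S. (1948). {\sl On equivalence of infinite product measures.} Ann. of Math. {\bf 49}, 214--224.\\[2mm]
Kalton, N.J., Roberts, J.W. (1983). {\sl Uniformly exhaustive submeasures and nearly additive set functions.} Trans. Amer. Math. Soc. {\bf 278}, 803--816.\\[2mm]
Kelley, J.L. (1959). {\sl Measures on Boolean algebras.} Pacific J. Math. {\bf 9}, 1165--1177.\\[2mm]
Kupper, M., Schachermayer, W. (2009). {\sl Representation results for law invariant time consistent functions.} Math. Financ. Econ. {\bf 2}, 189--210.\\[2mm]
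Maccheroni, F., Marinacci, M., Rustichini, A. (2006). {\sl Ambiguity aversion, robustness, and the variational representation of preferences.} Econometrica {\bf 74}, 1447--1498.\\[2mm]
Maharam, D. (1947). {\sl An algebraic characterization of measure algebras.} Ann. of Math. {\bf 48}, 154--167.\\[2mm]
Shafer, G., Vovk, V., Takemura, A. (2012). {\sl L\'evy's zero-one law in game-theoretic probability.} J. Theoret. Probab. {\bf 25}, 1--24.\\[2mm]
Shapiro, A., Li, Y. (2026). {\sl Statistical robustness and time consistency in risk averse optimization.} arXiv:2611.23640.\\[2mm]
Talagrand, M. (2008). {\sl Maharam's problem.} Ann. of Math. {\bf 168}, 981--1009. Theorem numbers refer to arXiv:math/0601689.\\[2mm]
Todorcevic, S. (2004). {\sl A problem of von Neumann and Maharam about algebras supporting continuous submeasures.} Fund. Math. {\bf 183}, 169--183.\\[2mm]
Zheng, S. (2024). {\sl On $g$-expectations and filtration-consistent nonlinear expectations.} Stoch. Proc. Appl. {\bf 178}, 104464.

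\end{document}
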